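\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}

\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\lm}{\mathsf m}
\newcommand{\ls}{\mathsf s}
\newcommand{\lt}{\mathsf t}
\newcommand{\arc}[1]{\xrightarrow{#1}}

\title{A short proof of the undecidability of joint embedding\\ for 3-dimensional permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Braunfeld's theorem that joint embedding is undecidable for finitely based classes of structures with 3 linear orders. It imposes three constraints, and it jointly embeds two structures by inserting one of them whole into a gap of the other. With a fourth constraint the same argument works for 2 linear orders, which answers a question of Ru\v{s}kuc.
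\end{abstract}

\section{Introduction}

\citet{Rusk} asked whether one can tell from a finite list of forbidden patterns if the permutation class they define is \emph{atomic}, that is, not the union of two proper subclasses. The question makes sense in any dimension. A \emph{$d$-dimensional permutation} is a finite set with $d$ linear orders $<_1,\dots,<_d$, and ordinary permutations are the case $d=2$. A class is \emph{finitely based} if it consists of the $d$-dimensional permutations embedding no member of some finite set, which we call a \emph{basis}. Atomicity is equivalent to the following property (see \citealp{Vatter}).

\begin{definition}
A class has the \emph{joint embedding property (JEP)} if any two of its members embed into a common member.
\end{definition}

\begin{question}\label{q}
Is the JEP decidable for permutation classes presented by a finite basis?
\end{question}

The corresponding problem is decidable for subword-closed languages \citep{AL} and for permutations under consecutive containment \citep{MR}. It is undecidable for hereditary graph classes \citep{Br19} and for universal Horn classes \citep{BRS}. The closest result to Question~\ref{q} is the following theorem, which we reprove.

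\begin{theorem}[\citealp{Br21}]\label{thm:3}
It is undecidable whether the class of 3-dimensional permutations with a given finite basis has the JEP.
\end{theorem}

We reduce from the Post correspondence problem, in three steps.
\begin{enumerate}
\item Read each 3-dimensional permutation as an ordered graph with labelled arcs. Choose constraints under which a chain of ``dominoes'' from a ``start'' to an ``end'' spells out a solution.
\item If there is a solution, write it down in two structures that differ in one letter. In any joint embedding they would have to coincide.
\item If there is none, every structure has a gap above its starts and below its ends that no domino crosses. Any other structure can be inserted there.
\end{enumerate}

The proof occupies Sections~\ref{sec:models}--\ref{sec:red} and relies only on Post's theorem. Section~\ref{sec:two}, which is not needed for Theorem~\ref{thm:3}, removes the third order and answers Question~\ref{q}. That question is listed as open by \citet{IR}, and we know of no earlier answer.

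\begin{theorem}\label{thm:2}
It is undecidable whether the class of ordinary permutations with a given finite basis has the JEP.
\end{theorem}

\section{Background}

\subsection{The Post correspondence problem}

An \emph{instance} $\II$ is a finite list of pairs $(u_i,v_i)$ of nonempty words over $\{0,1\}$. A \emph{solution} is a sequence of indices $i_1,\dots,i_n$, with $n\ge1$, such that $u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}$.

\begin{theorem}[\citealp{Post}]\label{thm:post}
It is undecidable whether a given instance has a solution.
\end{theorem}

\subsection{Earlier arguments}

In \citet{Br21}, one structure carries a grid and another carries tiles, and a joint embedding of the two is forced to tile the grid. So a solution to the tiling problem makes the JEP hold. To prove this, one must interleave two arbitrary members of the class correctly at every grid position, although each may contain many partial grids. This accounts for most of the twelve constraints there, and for the theory of weak coordinates. A second copy of the construction is then added to remove an asymmetry between the factors.

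Here a solution makes the JEP fail, and it is stored inside a single structure. The two factors never have to be matched against each other, so none of that machinery is needed.

We keep two devices from \citet{Br21}. One is \emph{capture}, in which a gadget refers to a point by enclosing it between two of its own points. The other is to make $<_1$ and $<_3$ opposite on each gadget, so that no gadget is split between the factors. Our argument also shares two features with that of \citet{BRS} for Horn classes: a word written along a path between two marked points witnesses the failure of the JEP, and connected constraints survive disjoint unions.

\section{The canonical models}\label{sec:models}

\subsection{Preliminary definitions}\label{sub:defs}

Fix an instance $\II$. We write $<$ for $<_2$. The words \emph{above}, \emph{below} and \emph{between} refer to $<$, while \emph{left} and \emph{right} refer to $<_1$. There are five \emph{labels}: the letters $0$ and $1$, and the symbols $\lm,\ls,\lt$ (match, start, terminate). Assign to them five distinct permutations of length 3.

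A \emph{cluster} is a sequence of seven points $a_1<_1\dots<_1a_7$ that is decreasing in $<_3$. For a label $\ell$ and points $x,y$, possibly equal, we have an \emph{arc} $x\arc{\ell}y$ if some cluster satisfies
\[
x,y<_1a_1,\qquad a_1<x<a_2,\qquad a_3<y<a_4,
\]
and $a_5,a_6,a_7$ are ordered by $<$ according to the permutation assigned to $\ell$. The arc is just the triple $(x,\ell,y)$, however many clusters witness it. Its \emph{source} is $x$ and its \emph{target} is $y$. The remaining notions are defined from arcs.
\begin{itemize}
\item A \emph{path} spelling the binary word $c_1\cdots c_r$ is a sequence $z_0<\dots<z_r$ with $z_{j-1}\arc{c_j}z_j$ for each $j$.
\item A \emph{domino} is a pair $(x,x')$ for which there are arcs $x\arc{\lm}y$ and $x'\arc{\lm}y'$ and an index $i$, such that some path from $x$ to $x'$ spells $u_i$ and some path from $y$ to $y'$ spells $v_i$. In particular $x<x'$.
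\item A point $x$ with $x\arc{\lm}x$ is a \emph{start} if also $x\arc{\ls}x$, and an \emph{end} if also $x\arc{\lt}x$.
\end{itemize}
All these definitions are existential, so embeddings preserve arcs, paths, dominoes, starts and ends.

\begin{lemma}\label{lem:realize}
Let $M$ be a finite linear order and $R$ a set of triples $(x,\ell,y)$, with $x,y\in M$ and $\ell$ a label. Then $M$ extends to a 3-dimensional permutation whose set of arcs is exactly $R$.
\end{lemma}

\begin{proof}
Begin with $M$, taking all three orders to be the given one. For each $(x,\ell,y)\in R$ in turn, add a \emph{group} of seven points $a_1,\dots,a_7$. In both $<_1$ and $<_3$ they come after all existing points, increasing in $<_1$ and decreasing in $<_3$. In $<$, put $a_1,a_2$ immediately below and above $x$, then put $a_3,a_4$ immediately below and above $y$, and then put $a_5,a_6,a_7$ above everything, in the order assigned to $\ell$.

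The orders $<_1$ and $<_3$ disagree only within groups, so the clusters are exactly the groups. The points left of a group are those that existed before it was added. Of these, only $x$ is between $a_1$ and $a_2$, and only $y$ is between $a_3$ and $a_4$. So each group witnesses its own triple and no other.
\end{proof}

\subsection{The canonical models}\label{sub:canon}

Suppose $\II$ has a solution, and choose one, $i_1,\dots,i_n$, with $n$ least. Let $w=u_{i_1}\cdots u_{i_n}$, and for $0\le j\le n$ let
\[
p_j=|u_{i_1}\cdots u_{i_j}|,\qquad q_j=|v_{i_1}\cdots v_{i_j}|.
\]
For $c\in\{0,1\}$, let $A^*_c$ be given by Lemma~\ref{lem:realize} for $M=\{0,1,\dots,|w|+1\}$ and the following arcs:
\begin{itemize}
\item arcs $0\to1\to\dots\to|w|+1$, labelled by the successive letters of the word $wc$;
\item $p_j\arc{\lm}q_j$ for $0\le j\le n$;
\item $p_0\arc{\ls}p_0$ and $p_n\arc{\lt}p_n$.
\end{itemize}
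The only start is $p_0=q_0=0$, and the only end is $p_n=q_n=|w|$.

\begin{lemma}\label{lem:min}
We have $p_j\ne q_j$ for $0<j<n$. The dominoes of $A^*_c$ are exactly the pairs $(p_{j-1},p_j)$.
\end{lemma}

\begin{proof}
If $p_j=q_j$ with $0<j<n$, then $i_1,\dots,i_j$ is a shorter solution. Each $(p_{j-1},p_j)$ is a domino by construction. Any domino has the form $(p_j,p_k)$ with $j<k$, where $u_{i_{j+1}}\cdots u_{i_k}=u_i$ and $v_{i_{j+1}}\cdots v_{i_k}=v_i$ for some $i$. If $k>j+1$, then replacing $i_{j+1},\dots,i_k$ by $i$ gives a shorter solution.
\end{proof}

\section{Constraints}\label{sec:constraints}

Let $\PP_\II$ be the class of 3-dimensional permutations satisfying the following.
\begin{enumerate}
\item\label{c:det} Each point is the source of at most one $\lm$-arc, and of at most one arc labelled by a letter.
\item\label{c:dom} No source of an $\lm$-arc lies strictly between the two points of a domino.
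\item\label{c:st} Every start is strictly below every end.
\end{enumerate}

\begin{lemma}\label{lem:basis}
A finite basis for $\PP_\II$ can be computed from $\II$.
\end{lemma}

\begin{proof}
Let $L$ be the greatest length of a word in $\II$. A violation of a constraint involves at most $2L+3$ arcs, and each arc is witnessed by at most 9 points. Embeddings preserve violations. So the structures with at most $9(2L+3)$ points that violate a constraint form a basis, and they can be listed by exhaustive search.
\end{proof}

\section{Reductions}\label{sec:red}

We first show that a solution is an obstruction to joint embedding.

\begin{lemma}\label{lem:fail}
If $\II$ has a solution, then $\PP_\II$ does not have the JEP.
\end{lemma}

\begin{proof}
The canonical models satisfy Constraints~\ref{c:det} and~\ref{c:st} by construction, and Constraint~\ref{c:dom} by Lemma~\ref{lem:min}. Suppose both embed in some $C\in\PP_\II$, and identify them with their images, which may overlap. By symmetry, assume the start $z$ of $A^*_1$ is not below the start of $A^*_0$. Let $p_j,q_j$ denote the points of $A^*_0$ with these names.

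By Constraint~\ref{c:st} we have $p_0\le z<p_n$. Since $z\arc{\lm}z$, Constraint~\ref{c:dom} gives $z=p_j$ for some $j<n$. Then $p_j=q_j$ by Constraint~\ref{c:det}, so $j=0$ by Lemma~\ref{lem:min}. Thus paths spelling $w0$ and $w1$ both begin at $z$, contradicting Constraint~\ref{c:det}.
\end{proof}

For the converse, we find a gap in one factor and put the other factor into it.

\begin{lemma}\label{lem:cut}
Suppose $\II$ has no solution. Then each $A\in\PP_\II$ splits into two parts $A^-<A^+$, possibly empty, such that all starts are in $A^-$, all ends are in $A^+$, and no domino has a point in each part.
\end{lemma}

\begin{proof}
If $A$ has no start, take $A^-=\emptyset$. Otherwise let $x_0$ be the highest start, and extend it to a longest sequence $x_0<\dots<x_r$ in which each $(x_{j-1},x_j)$ is a domino. Let $A^-=\{z\in A:z\le x_r\}$, which contains every start. A domino $(x,x')$ with $x\le x_r<x'$ would contradict maximality if $x=x_r$, and Constraint~\ref{c:dom} if $x<x_r$.

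Suppose $A^-$ contains an end. By Constraints~\ref{c:dom} and~\ref{c:st}, it is $x_k$ for some $k\ge1$. By Constraint~\ref{c:det}, each $x_j$ has a unique $\lm$-arc $x_j\arc{\lm}y_j$, and $y_0=x_0$ and $y_k=x_k$. For $1\le j\le k$, the domino $(x_{j-1},x_j)$ supplies an index $i_j$, a path from $x_{j-1}$ to $x_j$ spelling $u_{i_j}$, and a path from $y_{j-1}$ to $y_j$ spelling $v_{i_j}$. Concatenating gives two paths from $x_0$ to $x_k$, spelling $u_{i_1}\cdots u_{i_k}$ and $v_{i_1}\cdots v_{i_k}$. Paths are increasing, so by Constraint~\ref{c:det} these two use the same arcs. Hence $i_1,\dots,i_k$ is a solution, a contradiction.
\end{proof}

\begin{lemma}\label{lem:jep}
If $\II$ has no solution, then $\PP_\II$ has the JEP.
\end{lemma}

\begin{proof}
Given $A,B\in\PP_\II$, split $A$ as in Lemma~\ref{lem:cut}. Let $C$ be the disjoint union of $A$ and $B$, with the orders extended by
\[
A<_1B,\qquad A^-<B<A^+,\qquad A<_3B.
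\]

\begin{claim}
Every cluster of $C$ is a cluster of $A$ or of $B$.
\end{claim}

This holds because $<_1$ and $<_3$ agree on every pair with one point in each factor.

Now consider an arc of $C$ and a cluster witnessing it. If the cluster is in $A$, then the source and target lie to its left, so they are in $A$. If it is in $B$, then the source and target each lie between two points of $B$, so they are in $B$. Thus each arc of $C$ is an arc of $A$ or of $B$. The same follows for starts, ends and dominoes, since each of these is a connected configuration of arcs.

It remains to check the constraints, and only violations involving both factors can occur. Constraint~\ref{c:det} holds because no point is the source of arcs from both factors. Constraint~\ref{c:dom} holds because each domino of $A$ lies entirely below or entirely above $B$, and no point of $A$ lies between two points of $B$. Constraint~\ref{c:st} holds because the starts of $A$ are below $B$ and the ends of $A$ are above $B$. So $C\in\PP_\II$.
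\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemmas~\ref{lem:fail} and~\ref{lem:jep}, $\PP_\II$ has the JEP exactly when $\II$ has no solution. Now apply Lemma~\ref{lem:basis} and Theorem~\ref{thm:post}.
\end{proof}

\begin{corollary}[\citealp{Br21}]
Theorem~\ref{thm:3} holds in every dimension $d\ge3$.
\end{corollary}

\begin{proof}
Use the same definitions and constraints, ignoring the extra orders. Choose these orders arbitrarily on the canonical models, and put $A$ before $B$ in each of them in Lemma~\ref{lem:jep}.
\end{proof}

\section{From three orders to two}\label{sec:two}

The third order was used twice: to exclude unintended clusters from the canonical models, and to prove the Claim. We now achieve both with $<_1$ and $<$ alone.

A \emph{fall} is a sequence of points $d_1<_1\dots<_1d_{38}$ with $d_1>\dots>d_{38}$. Its \emph{top} is $d_1$ and its \emph{bottom} is $d_{38}$. We make two changes to \S\ref{sub:defs}.
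\begin{itemize}
\item A \emph{cluster} is now a sequence $a_1,\dots,a_7$ for which there are a fall $d_1,\dots,d_{38}$ and a point $e$ with
\[
d_1<_1a_1<_1\dots<_1a_7<_1d_2,\qquad a_1,\dots,a_7<d_2,\qquad d_{38}<_1e,\qquad d_1<e.
\]
\item Paths must now be increasing in $<_1$ as well as in $<$. So $x<_1x'$ for every domino $(x,x')$.
\end{itemize}
Arcs, dominoes, starts and ends are defined from these as before. Say that $y$ \emph{covers} $z$ if either $y$ is a start and $z\le y$, or there is a domino $(x,y)$ with $x<z\le y$. Let $\QQ_\II$ be the class of permutations satisfying Constraints~\ref{c:det}--\ref{c:st} and the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item\label{c:fall} If $y$ covers the top of a fall and $y'$ covers its bottom, then $y<_1y'$.
\end{enumerate}
Violations are still preserved by embeddings. Each involves at most one fall and at most $4L+4$ arcs, and an arc is now witnessed by at most 48 points. So a finite basis for $\QQ_\II$ is computable as in Lemma~\ref{lem:basis}.

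\begin{lemma}\label{lem:fail2}
If $\II$ has a solution, then $\QQ_\II$ does not have the JEP.
\end{lemma}

\begin{proof}
Construct $A^*_c$ as in \S\ref{sub:canon}, adding the groups in nondecreasing order of the sources of their arcs. Forget $<_3$, and call the resulting permutation $D$.

Among the arcs with a given label $\ell$, both the sources and the targets strictly increase. So for each $j\le4$, the points $a_j$ of their groups form an increasing sequence. The same is true for $j\ge5$, since those points were placed above all earlier ones. Counting $M$ as well, $D$ is a union of at most $1+5\cdot7=36$ increasing sequences.

Now give each group a \emph{roof}, which is a new fall $d_1,\dots,d_{38}$ lying above all of $D$. In the left-to-right order, replace the group $a_1,\dots,a_7$ by $d_1,a_1,\dots,a_7,d_2,\dots,d_{38}$. Place each roof entirely above the roofs to its left. Finally, add a point $e$ above and to the right of everything. Call the result $D^*_c$. Every group is a cluster of $D^*_c$.

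Conversely, any fall of $D^*_c$ has at most 36 points in $D$, so its first two points are new. As they form a decreasing pair, they belong to the same roof. Any point that lies horizontally between them and below both belongs to the group of that roof. So every cluster is a group. The new points are above all of $D$, so they are neither sources nor targets. Hence $D^*_c$ has exactly the arcs listed in \S\ref{sub:canon}. Since $<_1$ and $<$ agree on $M$, it also has the same paths and dominoes as $A^*_c$.

Thus $D^*_c$ satisfies Constraints~\ref{c:det}--\ref{c:st}. It satisfies Constraint~\ref{c:fall} because the top of every fall is above all of $M$, and so is not covered. The proof of Lemma~\ref{lem:fail} now applies unchanged to $D^*_0$ and $D^*_1$.
\end{proof}

\begin{lemma}\label{lem:jep2}
If $\II$ has no solution, then $\QQ_\II$ has the JEP.
\end{lemma}

\begin{proof}
Let $A,B\in\QQ_\II$. The proof of Lemma~\ref{lem:cut} applies unchanged, and we split $A$ as it does.

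We first show that $A^-$ contains no fall. If $A^-\neq\emptyset$, then each $z\in A^-$ is covered by the first of $x_0,\dots,x_r$ that is not below $z$. So a fall in $A^-$ would have its top covered by some $x_j$ and its bottom by some $x_k$ with $k\le j$. Since $x_0<_1\dots<_1x_r$, this contradicts Constraint~\ref{c:fall}.

Let $C$ be the disjoint union of $A$ and $B$, with $A<_1B$ and $A^-<B<A^+$. A fall of $C$ whose top is in $A^-$ would lie in $A^-$. A fall whose top is in $B$ lies in $B$, because it runs to the right. Hence:
\begin{equation}\tag{$*$}
\text{every fall of $C$ whose top is not in $A^+$ lies in $B$.}
\end{equation}

We can now prove the Claim from Lemma~\ref{lem:jep}. Take a cluster of $C$ with witnesses $d_1,\dots,d_{38},e$. Of all these points, $d_1$ is the leftmost and $e$ is the rightmost. If $e\in A$, they are all in $A$. If $e\in B$, then $d_1<e$ gives $d_1\notin A^+$, so $d_1\in B$ by $(*)$, and they are all in $B$. As in Lemma~\ref{lem:jep}, it follows that every arc, domino, start and end of $C$ comes from one factor, and that $C$ satisfies Constraints~\ref{c:det}--\ref{c:st}.

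For Constraint~\ref{c:fall}, suppose $y$ covers the top of a fall of $C$ and $y'$ covers its bottom. By the choice of $A^-$, no point of $A$ covers a point of $B$. There are three cases.
\begin{itemize}
\item If $y\in B$, then the top is not in $A^+$, so the fall lies in $B$ by $(*)$. Then $y'\in B$, and $y<_1y'$ by Constraint~\ref{c:fall} in $B$.
\item If $y,y'\in A$, then the bottom is in $A$. It is the rightmost point of the fall, so the fall lies in $A$, and $y<_1y'$ by Constraint~\ref{c:fall} in $A$.
\item If $y\in A$ and $y'\in B$, then $y<_1y'$ by construction.
\end{itemize}
So $C\in\QQ_\II$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
A finite basis for $\QQ_\II$ is computable from $\II$. By Lemmas~\ref{lem:fail2} and~\ref{lem:jep2}, $\QQ_\II$ has the JEP exactly when $\II$ has no solution. Apply Theorem~\ref{thm:post}.
\end{proof}

\section{Concluding Remarks}

\citet{Br21} identifies the main obstacle in dimension 2: transitivity can assemble unintended patterns from pieces of both factors. This does happen in Lemma~\ref{lem:jep2}, where a fall may begin in $A^+$ and finish in $B$. Constraint~\ref{c:fall} is designed to tolerate such falls while keeping all falls out of $A^-$, and that is enough to prevent new clusters.

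The bases we produce are very large, and their size depends on the instance. The argument therefore leaves open whether the JEP is decidable for permutation classes with a small fixed number of forbidden patterns.

\end{document}
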